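\documentclass[10pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\newtheorem{example}{Example}

\newcommand{\WP}{\mathsf{wp}}
\newcommand{\Ex}{\mathsf{E}}
\newcommand{\up}{\mathord{\uparrow}}
\newcommand{\dn}{\mathord{\downarrow}}
\newcommand{\uV}{\overline{V}}
\newcommand{\lV}{\underline{V}}
\newcommand{\uF}{\overline{F}}
\newcommand{\lF}{\underline{F}}
\newcommand{\cmd}[1]{\texttt{#1}}
\newcommand{\jump}[1]{\emptyset^{(#1)}}

\title{An Alternating Fixed Point Semantics for\\
Mixed--Sign Expectations under Nondeterminism}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a compositional weakest pre--expectation semantics for unbounded
mixed--sign expectations and rewards of probabilistic programs with both demonic
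and angelic choice. It computes the value of the underlying game in every state
in which the expected outcome exists under all strategies. Iterating the
characteristic functional of a loop, as Kaminski and Katoen do for purely
probabilistic programs, fails in this setting. We alternate a least and a
greatest fixed point instead. After $n$ rounds the error is at most $H/n$, where
$H$ bounds the expected positive part or the expected negative part of the
outcome, and this bound is attained. Unbounded alternation cannot be avoided:
for outcomes in $[-1,1]$, the best error achievable with $j$ Turing jumps is
exactly $1/(2j+1)$.
\end{abstract}

\section{Introduction}

A weakest pre--expectation calculus expresses the expected value of a random
variable $f$ at the end of a probabilistic program as a function of the initial
state~\cite{kozen,mm}. For non--negative $f$, a loop denotes the least fixed
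point of its characteristic functional $F$, and this remains so in the presence
of nondeterminism and non--negative rewards~\cite{jp}. Quantities such as the
change of a potential or the balance of an account, however, take both signs.

Kaminski and Katoen~\cite{kk} gave a calculus for such quantities. They pair $f$
with a witness $g\ge|f|$ and define the semantics of a loop as $\lim_n F^n(0)$.
Their main result \cite[Theorems 3 and 6]{kk} is that this limit exists and is
the expected value of $f$ wherever the expected value of the witness is finite.
The proof writes $f$ as a difference of two non--negative functions and uses
linearity. Accordingly, their language has no nondeterminism. Their calculus
also gives no value if just one of the positive and the negative part of $f$ has
infinite expected value.

Later work handles signs under additional assumptions. The amortized run--time
calculus of Batz \emph{et al.}~\cite{aert} admits nondeterminism, but its
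negative values come from subtracting a fixed potential. Wang \emph{et
al.}~\cite{wang} bound signed costs of nondeterministic programs under
termination and bounded--update conditions. Kura, Unno and Tsukada~\cite{kura}
leave mixed signs out of their fixed point logic because of the difficulty of
giving them a least fixed point semantics. Yang \emph{et al.}~\cite{yang} use
signed measures as certificates for purely probabilistic loops with finite
expected run--time. We know of no calculus that combines arbitrary signed
expectations with nondeterminism.

This paper provides one. We allow countable demonic and angelic choice, signed
rewards, nested loops and divergence. For a loop with characteristic functional
$F$ we put
\[
 \up Z=\operatorname{lfp}X.\ F(X)\vee(Z\wedge0),\qquad
 \dn Z=\operatorname{gfp}X.\ F(X)\wedge(Z\vee0),\qquad T=\dn\circ\up ,
\]
and let the loop denote $\lim_n T^n(0)$. Write $H^+$ and $H^-$ for the suprema,
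over all strategies, of the expected positive and negative parts of the outcome.
Our results are the following.
\begin{itemize}
\item The semantics is always defined and monotonic. It equals the value $V$ of
 the program's game wherever $\min(H^+,H^-)<\infty$
 (Theorem~\ref{thm:main}). These are exactly the states in which the expected
 outcome exists under all strategies (Lemma~\ref{lem:range}).
\item For loops, $V\le T^n(0)\le V+\min(H^+,H^-)/n$. Equality on the right occurs
 for every $n$ (Example~\ref{ex:tight}). Without angelic choice, one round is
 exact (Theorem~\ref{thm:loops}).
\item For computable programs with outcomes in $[-1,1]$, an oracle for the $j$-th
 Turing jump approximates $V$ up to $1/(2j+1)$, and in general no better
 (Theorem~\ref{thm:jumps}). So no finite nesting of limits can define $V$. In
 contrast, non--negative expected outcomes of purely probabilistic programs are
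 single monotone limits~\cite{hardness}.
\end{itemize}

Several ingredients come from game theory and dynamic programming. One--sided
integrability conditions, and the failure of value iteration for signed rewards,
are classical for Markov decision processes~\cite{feinberg}. Determinacy is
known for bounded Borel payoffs~\cite{martin} and for non--negative total
rewards~\cite{bkn}; we obtain the case we need along the way. The closest
precedents for our operators are due to Maitra and Sudderth~\cite{ms}, who solve
games with bounded payoffs by \emph{transfinitely} iterating an operator built
from games with a stopping option, and to Brihaye \emph{et al.}~\cite{bghm}, who
solve finite non--stochastic total--payoff games by a nested iteration in which
a player may stop for a payoff of the form $Z\vee0$. What we add is that, for
unbounded signed rewards and infinitely many states, the alternation converges
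in $\omega$ rounds at a universal and optimal rate. Our estimate is
order--theoretic, but it was suggested by upcrossing inequalities for
martingales~\cite{dubins}.

\paragraph{Organization of the paper.}
Section~\ref{sec:lang} introduces programs and their games.
Section~\ref{sec:issues} determines where expected outcomes exist and shows why
plain iteration fails. Section~\ref{sec:wp} defines the transformer and states
the main theorem. Section~\ref{sec:props} proves it and derives rules for loops.
Section~\ref{sec:opt} establishes optimality, and Section~\ref{sec:concl}
concludes.

\section{The Probabilistic Programming Language}\label{sec:lang}

Let $\Sigma$ be a countable set of program states. Programs are generated by
\begin{align*}
 C\ \longrightarrow\ &\cmd{skip}\ \mid\ x:=E\ \mid\ \cmd{reward}(r)\ \mid\ C;C
 \ \mid\ \cmd{if}\,(\xi)\,\{C\}\,\cmd{else}\,\{C\}\\
 &\mid\ \cmd{while}\,(\xi)\,\{C\}\ \mid\ {\textstyle\sqcap_{i\in I}}\,C_i
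 \ \mid\ {\textstyle\sqcup_{i\in I}}\,C_i .
\end{align*}
A guard $\xi\colon\Sigma\to[0,1]$ gives the probability of evaluating to true.
A reward is any function $r\colon\Sigma\to\mathbb R$. The index set $I$ is
non--empty and countable. The choice $\sqcap$ is made by a minimizing
\emph{demon} and $\sqcup$ by a maximizing \emph{angel}. Dropping rewards and
choices leaves the language of~\cite{kk}.

An \emph{expectation} is a function $f\colon\Sigma\to[-\infty,\infty]$.
Expectations form a complete lattice $\mathbb E$ under the pointwise order. We
write $\vee,\wedge$ for pointwise maximum and minimum, $f^+=f\vee0$ and
$f^-=(-f)\vee0$.

A \emph{game} has countably many vertices, each carrying a reward in
$[-\infty,\infty]$. A vertex is terminal or belongs to the angel, the demon or
chance. At a chance vertex every successor has a fixed positive probability. A
\emph{strategy} maps each history ending in a vertex of the player to a
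distribution over its successors. Drawing one of countably many strategies at
random before the play is again a strategy: take the conditional distribution of
the next move given the history. We call this \emph{mixing}.

The game of a program $C$ and a post--expectation $f$ has vertices
$\langle K,\sigma\rangle$, where $K$ is a finite list of subprograms still to be
run. A move executes one step of the head of $K$. In particular, the head
$C_1;C_2$ is replaced by the list $C_1,C_2$. The head
$W=\cmd{while}\,(\xi)\,\{C'\}$ is replaced by $C',W$ with probability
$\xi(\sigma)$ and is removed otherwise. A vertex with head $\cmd{reward}(r)$
carries $r(\sigma)$. A vertex with the empty list is terminal and carries
$f(\sigma)$. All other vertices carry $0$. As usual, $f$ thus contributes nothing
to a divergent run.

For a play $v_0,v_1,\dots$ let $R^+$ and $R^-$ be the sums of the positive and
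of the negative parts of its rewards, and let $R=R^+-R^-$ be its \emph{outcome}.
With $\alpha$ and $\delta$ ranging over the strategies of angel and demon, put
\[
 H^\pm(v)=\sup_{\alpha,\delta}\Ex_v^{\alpha,\delta}[R^\pm].
\]
We call $v$ \emph{well--posed} if $\min(H^+(v),H^-(v))<\infty$. Its upper and
lower values are then
\[
 \uV(v)=\inf_\delta\sup_\alpha\Ex_v^{\alpha,\delta}[R]\ \ge\
 \lV(v)=\sup_\alpha\inf_\delta\Ex_v^{\alpha,\delta}[R].
\]
If they agree, we write $V(v)$. When $C$ and $f$ are understood, we write
$\sigma$ for the vertex $\langle C,\sigma\rangle$.

\section{Convergence and Definedness Issues}\label{sec:issues}

We first check that well--posedness excludes only states in which some expected
outcome is undefined.

\begin{lemma}[Existence of Expected Outcomes]\label{lem:range}
A vertex $v$ is well--posed if and only if no pair of strategies has
$\Ex_v[R^+]=\Ex_v[R^-]=\infty$.
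\end{lemma}
\begin{proof}
One direction is immediate. If $H^+(v)=H^-(v)=\infty$, choose
$(\alpha_n,\delta_n)$ for $n\ge1$ with $\Ex[R^+]\ge4^n$ for even $n$ and
$\Ex[R^-]\ge4^n$ for odd $n$. Let each player mix with weights $2^{-n}$. The pair
$(\alpha_n,\delta_n)$ is then played with probability $4^{-n}$, so both expected
values are infinite.
\end{proof}

Integrability is not the only obstacle. The limit used in~\cite{kk} breaks down
already for five states and a bounded post--expectation.

\begin{example}[A Procrastinating Demon]\label{ex:demon}
Let $x\in\{0,\dots,4\}$, $f(3)=-1$ and $f(4)=1$, and consider
\begin{align*}
 &\cmd{while}\,(x\le2)\,\{\\
 &\qquad\cmd{if}\,(x=0)\,\{\,x:=1\ \sqcap\
   \cmd{if}\,(1/2)\,\{x:=2\}\,\cmd{else}\,\{x:=3\}\,\}\\
 &\qquad\cmd{else if}\,(x=1)\,\{x:=0\}\ \cmd{else}\,\{x:=4\}\,\}.
\end{align*}
From $x=0$ the demon can only wait or take a fair bet, so $V(0)=0$. The
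characteristic functional is
\[
 F(X_0,\dots,X_4)=\bigl(\min\{X_1,\tfrac12(X_2+X_3)\},\ X_0,\ X_4,\ -1,\ 1\bigr).
\]
At $x=0$, the iterate $F^n(0)$ is $0$ for odd $n$ and $-1/2$ for even $n\ge2$.
The reason is that the demon times the bet so that only the loss falls within
the horizon. If $x:=1$ is replaced by \cmd{skip}, the iterates converge, but to
the wrong value $-1/2$.

Splitting $f$ does not help either. Subtracting the largest expected value of
$f^-$ from the smallest one of $f^+$ gives $-1/2$ here. Subtracting the smallest
one is wrong for $y:=1\sqcap y:=-1$ and $f=y$.\hfill$\triangle$
\end{example}

\section{Mixed--Sign Weakest Pre--Expectations}\label{sec:wp}

To make all operations total we put $0\cdot(\pm\infty)=0$ and
$\infty+(-\infty)=0$. Addition remains monotonic. The second convention will
never affect a well--posed state.

\begin{definition}[Alternation]\label{def:alt}
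For a monotonic $F\colon\mathbb E\to\mathbb E$ and $Z\in\mathbb E$ let
\[
 \up Z=\operatorname{lfp}X.\ F(X)\vee(Z\wedge0),\qquad
 \dn Z=\operatorname{gfp}X.\ F(X)\wedge(Z\vee0),\qquad T(Z)=\dn\up Z.
 \tag*{$\triangle$}
\]
\end{definition}

Intuitively, $\up Z$ lets the angel leave the loop for the payoff $Z\wedge0$, and
$\dn Z$ lets the demon leave it for $Z\vee0$. Both fixed points exist by the
Knaster--Tarski theorem, and they are monotonic in $F$ and $Z$. They are reached
by transfinite iteration from $Z\wedge0$ and $Z\vee0$, respectively. Hence they
can be computed inside any order interval that contains $0$ and $Z$ and that $F$
maps into itself. We use the same notation for functions on other sets than
$\Sigma$.

\begin{definition}[The Transformer $\WP$]
The map $\WP[C]\colon\mathbb E\to\mathbb E$ is given by
Table~\ref{tab:wp}.\hfill$\triangle$
\end{definition}

\begin{table}[ht]
\centering
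\caption{The transformer $\WP$ on mixed--sign expectations.}\label{tab:wp}
\medskip
\renewcommand{\arraystretch}{1.3}
\begin{tabular}{ll}
\hline
$C$ & $\WP[C](f)$\\
\hline
\cmd{skip} & $f$\\
$x:=E$ & $f[x/E]$\\
$\cmd{reward}(r)$ & $r+f$\\
$C_1;C_2$ & $\WP[C_1](\WP[C_2](f))$\\
$\cmd{if}\,(\xi)\,\{C_1\}\,\cmd{else}\,\{C_2\}$ &
  $\xi\cdot\WP[C_1](f)+(1-\xi)\cdot\WP[C_2](f)$\\
$\sqcap_i\,C_i$ & $\inf_i\WP[C_i](f)$\\
$\sqcup_i\,C_i$ & $\sup_i\WP[C_i](f)$\\
$\cmd{while}\,(\xi)\,\{C'\}$ &
  $\lim_n T^n(0)$, where $F(X)=(1-\xi)\cdot f+\xi\cdot\WP[C'](X)$\\
\hline
\end{tabular}
\end{table}

In Example~\ref{ex:demon} we get $\up0=(0,0,1,0,1)$ and $T(0)=(0,0,1,-1,1)$, which
is the correct value.

\begin{theorem}[Well--Definedness and Monotonicity]\label{thm:def}
For every monotonic $F$, the sequence $(T^n(0))_{n\ge1}$ is non--increasing, and
\begin{equation}\label{eq:desc}
 T^n(0)\le\up T^{n-1}(0)\qquad(n\ge1).
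\end{equation}
Consequently $\WP[C]$ is defined on all of $\mathbb E$ and monotonic, for every
program $C$.
\end{theorem}
\begin{proof}
Put $U_0=0$, $U_{2n-1}=\up U_{2n-2}$ and $U_{2n}=\dn U_{2n-1}$. Since
$\up Z\le\up0$ for all $Z$, we have $U_3\le U_1$, and so $U_{k+2}\le U_k$ for all
$k\ge1$. From $U_1\ge0$ we get $U_2\le U_1\vee0=U_1$. For $n\ge2$,
\[
 U_{2n}\le U_{2n-2}\wedge(U_{2n-1}\vee0)\le U_{2n-1}\vee(U_{2n-2}\wedge0)=U_{2n-1}.
\]
This proves \eqref{eq:desc}. The last claim follows by structural induction,
because $F$, and hence $T^n(0)$, is monotonic in $f$.
\end{proof}

\begin{theorem}[Soundness and Rate of Convergence]\label{thm:main}
Let $C$ be any program, $f\in\mathbb E$, and let $\sigma$ be well--posed. Then
\[
 \lV(\sigma)=\uV(\sigma)=\WP[C](f)(\sigma).
\]
If $C$ is a loop, then for all $n\ge1$,
\[
 V(\sigma)\ \le\ T^n(0)(\sigma)\ \le\
 V(\sigma)+\frac{\min\{H^+(\sigma),\,H^-(\sigma)\}}{n}.
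\]
If $f$ and all rewards are non--negative, then $\WP$ is the usual least fixed
point transformer.
\end{theorem}

The proof is in Section~\ref{sec:props}. As in~\cite{kk}, the calculus can keep
track of integrability by itself. Let $C^+$ and $C^-$ arise from $C$ by turning
every $\sqcap$ into $\sqcup$ and every reward $r$ into $r^+$ and $r^-$,
respectively. Consider triples $(f,p,m)$ of expectations with $p,m\ge0$ and
$-m\le f\le p$. Identify two triples if they differ only in $f$, and only at
states where $p=m=\infty$.

\begin{corollary}[Integrability--Witnessing Form]
The map
\[
 (f,p,m)\ \longmapsto\ (f',p',m')=\bigl(\WP[C](f),\ \WP[C^+](p),\ \WP[C^-](m)\bigr)
\]
is well--defined on classes of triples and compositional. We have $f'=V$ wherever
$\min(p',m')<\infty$. For $p=f^+$ and $m=f^-$, these are exactly the well--posed
states. For programs of~\cite{kk} and $p=m=g$, the map is the transformer
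of~\cite{kk}.
\end{corollary}
\begin{proof}
The games of $(C^+,p)$ and $(C^-,m)$ have no negative rewards, and the angel makes
all choices. By Theorem~\ref{thm:main}, $p'\ge H^+$ and $m'\ge H^-$, with equality
for $p=f^+$ and $m=f^-$. Suppose $m'(\sigma)<\infty$. Then
$f'(\sigma)=V(\sigma)\ge-m'(\sigma)$. Moreover $m$ is finite in every final state
reachable from $\sigma$, so $V(\sigma)$ does not depend on the representative.
The case $p'(\sigma)<\infty$ is symmetric. Compositionality follows from
$(C_1;C_2)^\pm=C_1^\pm;C_2^\pm$. Finally, the transformer of~\cite{kk} returns the
expected value of $g$ and, where that is finite, the expected value of $f$
\cite[Lemma 2]{kk}.
\end{proof}

\section{Properties of the $\WP$--Transformer}\label{sec:props}

If $H^-$ is finite at a vertex, it is finite at all its successors, since each of
them can be reached with positive probability. The same holds for $H^+$. We may
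therefore work in a game of one of two types:
\[
 \text{type }{-}:\ H:=H^-\text{ is finite everywhere},\qquad
 \text{type }{+}:\ H:=H^+\text{ is finite everywhere}.
\]
We fix such a game and its type. Negating all rewards and exchanging the players
swaps the two types, $\uV$ with $-\lV$, and $\up$ with $\dn$. We refer to this as
\emph{duality}.

\subsection{Stopped Games}

For a stopping time $t$, let $R_{<t}$ and $R^\pm_{<t}$ count the rewards before
time $t$. Terms of the form $X(v_t)$ are read as $0$ if $t=\infty$. Both players
can switch at time $t$ to strategies that nearly attain $H(v_t)$. So, for the
sign of the type and all strategies,
\begin{equation}\label{eq:H}
 \Ex_v\bigl[R^\pm_{<t}+H(v_t)\bigr]\le H(v).
\end{equation}

Fix a set $S$ of vertices, and let $\tau$ be the first time $\ge1$ at which the
play is in $S$. Call $X\colon S\to[-\infty,\infty]$ \emph{admissible} if
$X\ge-H$ in type $-$, and if $X\le H$ in type $+$. The \emph{stopped game} with
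payoff $X$ has the outcome $R_{<\tau}+X(v_\tau)$. Let $\uF(X)$ and $\lF(X)$ be its
upper and lower values. By \eqref{eq:H} they are defined, and admissible on $S$,
whenever $X$ is admissible. The restrictions of $\uV$ and $\lV$ to $S$ are
admissible too. In every expected value below, \eqref{eq:H} makes the part of one
fixed sign integrable. This justifies conditioning and additivity.

\begin{lemma}[Composing Strategies]\label{lem:compose}
\leavevmode
\begin{enumerate}
\item[(a)] At all vertices, $\uV\le\uF(\uV)$ and $\lV\ge\lF(\lV)$.
\item[(b)] Let $X$ be admissible. Suppose that every $v\in S$ satisfies
 $\uV(v)\le X(v)$, or both $X(v)\ge0$ and $\uF(X)(v)\le X(v)$. Then $\uV\le X$ on
 $S$.
\end{enumerate}
\end{lemma}
\begin{proof}
In the full and in the stopped game, the demon has for each $\varepsilon>0$ an
\emph{$\varepsilon$--optimal} strategy, which keeps the expected outcome at most
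the upper value plus $\varepsilon$. This needs an argument only if that value is
$-\infty$. Then the type is $+$, and it suffices to mix strategies guaranteeing
$-4^n$ with weights $2^{-n}$.

(a) The demon plays $\varepsilon$--optimally in the stopped game with payoff
$\uV$, and from time $\tau$ on $\varepsilon$--optimally in the full game. Against
any $\alpha$,
$\Ex[R]\le\Ex[R_{<\tau}+\uV(v_\tau)]+\varepsilon\le\uF(\uV)(v)+2\varepsilon$. The
second inequality of (a) follows by duality.

(b) Let $A=\{v\in S:\uV(v)\le X(v)\}$ and start in $v\in S\setminus A$. Let
$0=\tau_0,\tau_1,\dots$ be the times of the successive visits to $S$, and let
$\theta$ be the time of the first visit to $A$. Times that do not exist are
$\infty$. At each time $\tau_k<\theta$ the demon starts an
$\varepsilon2^{-k}$--optimal strategy for the stopped game with payoff $X$. At
time $\theta$ it starts an $\varepsilon$--optimal strategy for the full game.

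Fix $\alpha$, and put $t_k=\min(\tau_k,\theta)$ and $M_k=R_{<t_k}+X(v_{t_k})$.
Since $\uF(X)\le X$ on $S\setminus A$, we have
$\Ex[M_{k+1}]\le\Ex[M_k]+\varepsilon2^{-k}$. Hence
$\Ex[M_k]\le X(v)+2\varepsilon$. Since $X\ge0$ on $S\setminus A$, we have
$M_k\ge P_k-N$, where
\[
 P_k=R^+_{<t_k}+[\theta\le\tau_k]\,X^+(v_\theta),\qquad
 N=R^-_{<\theta}+X^-(v_\theta).
\]
The $P_k$ increase to $P=R^+_{<\theta}+X^+(v_\theta)$, and by \eqref{eq:H} one of
$P,N$ is integrable. Monotone convergence gives $\Ex[P-N]\le X(v)+2\varepsilon$.
Therefore
\[
 \Ex[R]\le\Ex[R_{<\theta}+\uV(v_\theta)]+\varepsilon
 \le\Ex[P-N]+\varepsilon\le X(v)+3\varepsilon.\qedhere
\]
\end{proof}

We call $S$ \emph{regular} if $\uF(X)=\lF(X)$ on $S$ for all admissible $X$. The
common value $F$ is then a monotonic map on the interval of admissible functions,
and Definition~\ref{def:alt} yields $\up$, $\dn$ and $T$ on this interval.

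\subsection{Contraction}

The next lemma carries an inequality through a fixed point.

\begin{lemma}[Transfer]\label{lem:transfer}
Let $F$ and $a$ be monotonic self--maps of an order interval of functions that
contains $0$.
\begin{enumerate}
\item[(a)] If $F\circ a\le a\circ F$ and $Z'\wedge0\le a(Z\wedge0)$, then
 $\up Z'\le a(\up Z)$.
\item[(b)] If $a\circ F\le F\circ a$ and $a(Z'\vee0)\le Z\vee0$, then
 $a(\dn Z')\le\dn Z$.
\end{enumerate}
\end{lemma}
\begin{proof}
For $X=\up Z$ we have $F(a(X))\le a(F(X))\le a(X)$ and
$Z'\wedge0\le a(Z\wedge0)\le a(X)$. So $a(X)$ is a pre--fixed point of the map
whose least fixed point is $\up Z'$. Part (b) is dual.
\end{proof}

We now show that $\dn$ turns an additive error into a multiplicative one, and
that $\up$ turns this back into a \emph{smaller} additive error.

\begin{lemma}[Contraction]\label{lem:contract}
Let the type be $-$ and let $S$ be regular. For all admissible $Z,Z'$ and all
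$n\ge1$,
\begin{align}
 \up T^{n-1}(Z')&\le\up T^{n-1}(Z)+H/n,\label{eq:add}\\
 T^n(Z')&\le(1+1/n)\,T^n(Z)+H/n.\label{eq:mult}
\end{align}
\end{lemma}
\begin{proof}
For $c>0$ put $a_c(X)=X+cH$ and $b_c(X)=(X-cH)/(1+c)$. Both maps are monotonic and
preserve admissibility. For fixed strategies, \eqref{eq:H} gives
$\Ex_v[H(v_\tau)]\le H(v)$ and $\Ex_v[R_{<\tau}-H(v_\tau)]\ge-H(v)$. Hence
\begin{align*}
 \Ex_v[R_{<\tau}+a_c(X)(v_\tau)]&\le\Ex_v[R_{<\tau}+X(v_\tau)]+cH(v),\\
 (1+c)\,\Ex_v[R_{<\tau}+b_c(X)(v_\tau)]&\ge\Ex_v[R_{<\tau}+X(v_\tau)]-cH(v).
\end{align*}
Passing to values, $F\circ a_c\le a_c\circ F$ and $b_c\circ F\le F\circ b_c$.

We use induction on $n$. As $Z'\wedge0\le0\le(Z\wedge0)+H$,
Lemma~\ref{lem:transfer}(a) with $a_1$ gives \eqref{eq:add} for $n=1$.

Assume \eqref{eq:add} for $n$. Write it as $X'\le X+cH$ with $c=1/n$. Then
$b_c(X'\vee0)\le(X\vee0)/(1+c)\le X\vee0$. By Lemma~\ref{lem:transfer}(b), the
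functions $Y=\dn X$ and $Y'=\dn X'$ satisfy $Y'\le(1+c)Y+cH$, which is
\eqref{eq:mult}. With $d=c/(1+c)=1/(n+1)$ this reads $Y'\le(1+c)(Y+dH)$. We claim
that
\[
 Y'\wedge0\le(Y\wedge0)+dH .
\]
Where $Y+dH\ge0$, the right--hand side is non--negative. Elsewhere $Y<0$ and
$Y'\le(1+c)(Y+dH)\le Y+dH$. So the claim holds, and
Lemma~\ref{lem:transfer}(a) with $a_d$ gives \eqref{eq:add} for $n+1$.
\end{proof}

\begin{lemma}[The Value on a Regular Set]\label{lem:value}
Let $S$ be regular, in either type. Then on $S$:
\begin{enumerate}
\item[(a)] $\uV=\lV=V$ and $V=\up V=\dn V$;
\item[(b)] $V\le T^n(0)\le V+H/n$ for all $n\ge1$;
\item[(c)] $T^n(Z)\to V$ pointwise for every admissible $Z$.
\end{enumerate}
\end{lemma}
\begin{proof}
(a) The function $X=\up\uV$ satisfies $F(X)\le X$ and $X\ge\uV\wedge0$. The latter
gives $\uV\le X$ wherever $X<0$. So $\uV\le\up\uV$ by
Lemma~\ref{lem:compose}(b). By Lemma~\ref{lem:compose}(a),
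$\uV\le F(\uV)\wedge(\uV\vee0)$, and so $\uV\le\dn\uV$. Dually, $\dn\lV\le\lV$ and
$\up\lV\le\lV$. In type $-$ we conclude from \eqref{eq:add} that
\[
 \uV\le\up T^{n-1}(\uV)\le\up T^{n-1}(\lV)+H/n\le\lV+H/n
\]
for all $n$. Thus $\uV=\lV$, and the four inequalities give $V=\up V=\dn V$.
Type $+$ follows by duality.

(b), (c) We have $V=\up V\le\up0$, hence $V\le T^n(0)$ for $n\ge1$. In type $-$,
\eqref{eq:desc} and \eqref{eq:add} give $T^n(0)\le\up T^{n-1}(0)\le V+H/n$, and
(c) follows from \eqref{eq:mult} applied to $(Z,V)$ and to $(V,Z)$. In type $+$,
the dual of \eqref{eq:add} says that $\dn(\up\dn)^{n-1}$ maps every admissible
function to one between $V-H/n$ and $V+H/n$. Applying this to $\up Z$ proves both
(b) and (c).
\end{proof}

\subsection{Soundness}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
We use structural induction on $C$, for all $f$ and $\sigma$ simultaneously.
Choose a sign for which $H^\pm(\sigma)$ is finite, and restrict the game to the
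vertices at which this function is finite. The three atomic commands are
immediate.

\emph{Conditionals and choices.} Let $S$ consist of all vertices. The stopped game
lasts one move, so both of its values are the average, infimum or supremum of the
payoff over the successors. By the induction hypothesis, $\uV$ and $\lV$ agree
with $\WP$ at these successors. Lemma~\ref{lem:compose}(a) yields
$\uV(\sigma)\le\WP[C](f)(\sigma)\le\lV(\sigma)$.

\emph{Sequential composition.} For $C=C_1;C_2$, let $S$ consist of the vertices
$\langle C_2,\sigma'\rangle$ of the restricted game. On $S$, both values agree
with $X=\WP[C_2](f)$ by the induction hypothesis. After its first move, the
stopped game from $\sigma$ with payoff $X$ is the game of $C_1$ and $X$. It is
well--posed by \eqref{eq:H}, so both of its values are $\WP[C_1](X)(\sigma)$.
Lemma~\ref{lem:compose}(a) again concludes.

\emph{Loops.} For $C=\cmd{while}\,(\xi)\,\{C'\}$, let $S$ consist of the vertices
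$\langle C,\sigma'\rangle$ of the restricted game, regarded as a subset of
$\Sigma$. Let $X\in\mathbb E$ be admissible on $S$, and let $\sigma'\in S$. With
probability $1-\xi(\sigma')$, the stopped game from $\sigma'$ ends with
$f(\sigma')$. Otherwise it is the game of $C'$ and $X$. If $\xi(\sigma')>0$, that
game can end only in states of $S$, and it is well--posed by \eqref{eq:H}. By the
induction hypothesis, both values of the stopped game equal
\[
 (1-\xi(\sigma'))\cdot f(\sigma')+\xi(\sigma')\cdot\WP[C'](X)(\sigma').
\]
So $S$ is regular, and its map $F$ is the restriction to $S$ of the functional in
Table~\ref{tab:wp}.

If $Z$ is admissible on $S$, then so are all transfinite iterates that lead to
$\up Z$ and $\dn Z$. Hence restriction to $S$ also commutes with $\up$ and $\dn$.
Lemma~\ref{lem:value} now gives $\uV=\lV$ and $V\le T^n(0)\le V+H/n$ on $S$, and
in particular $\WP[C](f)(\sigma)=V(\sigma)$. If both $H^+(\sigma)$ and
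$H^-(\sigma)$ are finite, the argument applies to either sign. This gives the
minimum in the error bound.

Finally, suppose that $f$ and all rewards are non--negative. Then $H^-=0$, and
\eqref{eq:add} gives $V=\up0$ for a loop. This is the least fixed point of $F$
among the non--negative expectations.
\end{proof}

\subsection{Reasoning about Loops}

Induction with $F$ alone is unsound for mixed signs. For instance, every constant
is a fixed point of the functional of $\cmd{while}\,(1)\,\{\cmd{skip}\}$. For $T$,
induction is sound in both directions.

\begin{theorem}[Loop Invariants]\label{thm:loops}
Consider a loop, a post--expectation and a sign. On the set $S$ of states where
the corresponding function $H^\pm$ is finite, the following hold for all
admissible $I$ and $U$.
\begin{enumerate}
\item[(a)] $T(I)\le I$ implies $V\le I$, and $I\le T(I)$ implies $I\le V$. In
 particular, $V$ is the only admissible fixed point of $T$.
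\item[(b)] If $V\le U$, $U\wedge0\le I$ and $F(I)\le I$, then $V\le I$. Dually, if
 $U\le V$, $I\le U\vee0$ and $I\le F(I)$, then $I\le V$.
\item[(c)] If the loop has no angelic choice, then $V=T(0)=\dn\up0$. Dually, if it
 has no demonic choice, then $V=\up\dn0$.
\end{enumerate}
\end{theorem}
\begin{proof}
We saw above that $S$ is regular. For (a), iterate the inequality and apply
Lemma~\ref{lem:value}(c). For (b), observe that $V=\up V\le\up U\le I$.

For (c) it remains to show $T(0)\le V$. Put $P(v)=\inf_\delta\Ex_v^\delta[R^+]$,
which is admissible in either type. For every $\delta$ and every stopping time
$t$,
\[
 \Ex[R^+_{<t}+P(v_t)]\le\Ex[R^+].
\]
Hence $F(P)\le P$, and so $\up0\le P$. Thus $X=T(0)$ satisfies $X\le F(X)$ and
$X\le P$. Fix $v\in S$ and $\delta$. If $\Ex[R^+]=\infty$, then
$\Ex[R]=\infty\ge X(v)$. Otherwise let $\tau_k$ be the time of the $k$-th return
to $S$. Using $X\le F(X)$ $k$ times,
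\[
 X(v)\le\Ex[R_{<\tau_k}+X(v_{\tau_k})]\le\Ex[R^+]-\Ex[R^-_{<\tau_k}].
\]
The right--hand side tends to $\Ex[R]$. Now take the infimum over $\delta$.
\end{proof}

Part (c) covers the demonic language of McIver and Morgan~\cite{mm}. Its proof is
a variant of standard arguments for total--reward decision
processes~\cite{feinberg}.

\section{Optimality of the Semantics}\label{sec:opt}

\subsection{The Rate of Convergence}

The error bound of Theorem~\ref{thm:main} is attained for every $n$ by one loop.

\begin{example}[A Ladder of Fair Bets]\label{ex:tight}
Let $x\in\mathbb N$, $b\in\{0,1\}$ and $f=-1$. Let $\xi=1$ if $b=1$, and
$\xi=x/(x+1)$ if $b=0$. Consider
\begin{align*}
 &\cmd{while}\,(\xi)\,\{\\
 &\qquad\cmd{if}\,(b=1)\,\{\,\cmd{skip}\ \sqcup\
   \{\cmd{reward}(1/(x+1));\ b:=0\}\,\}\\
 &\qquad\cmd{else}\,\{x:=x-1;\ b:=1\}\,\}.
\end{align*}
Write $s_x$ and $m_x$ for the states with $b=1$ and $b=0$. Whenever the angel
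leaves $s_x$, it gains $1/(x+1)$ and then loses $1$ with probability $1/(x+1)$.
So $V(s_x)=0$ and $H^+(s_x)=H^-(s_x)=1$. The functional is
\[
 F(X)(s_x)=\max\Bigl\{X(s_x),\ \frac1{x+1}+X(m_x)\Bigr\},\qquad
 F(X)(m_x)=\frac{x\,X(s_{x-1})-1}{x+1},
\]
with $F(X)(m_0)=-1$.

Put $Y_n=\up T^{n-1}(0)$. We have $Y_1(m_0)\ge0$. Suppose $Y_n(m_{n-1})\ge0$. From
$Y_n\ge F(Y_n)$ we get $Y_n(s_{n-1})\ge1/n$. The function that is $1/n$ at
$s_{n-1}$ and $-\infty$ elsewhere is therefore a post--fixed point of
$X\mapsto F(X)\wedge(Y_n\vee0)$. Hence $T^n(0)(s_{n-1})\ge1/n$. This gives
$T^n(0)(m_n)\ge0$, and so $Y_{n+1}(m_n)\ge0$. By induction and
Theorem~\ref{thm:main}, $T^n(0)(s_{n-1})=1/n$ for all $n\ge1$.\hfill$\triangle$
\end{example}

\subsection{The Number of Limits}

Could a different definition manage with a single limit, or with finitely many?
We answer this through computability; see~\cite{soare} for background. Call
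$(C,f)$ \emph{effective} if
\begin{itemize}
\item the finitely many variables range over $\mathbb N$, all choices are binary,
 and $C$ has no reward statements;
\item all expressions are computable, and the guards and $f$ are computable
 rational--valued functions with $-1\le f\le1$.
\end{itemize}
All states are then well--posed. Let $\jump j$ be the $j$-th Turing jump of the
empty set. A real--valued function is \emph{$\jump j$--computable} if a machine
with this oracle approximates its values to any requested precision.

The finite pointwise limit of a uniformly $\jump j$--computable sequence $(q_k)$
is $\jump{j+1}$--computable. Indeed, with one more jump we can search for an $N$
such that $|q_k(\sigma)-q_l(\sigma)|\le\varepsilon$ for all $k,l\ge N$. So anything
obtained from computable functions by $j$ nested limits is
$\jump j$--computable.

\begin{theorem}[The Exact Price of Precision]\label{thm:jumps}
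\leavevmode
\begin{enumerate}
\item[(a)] For every effective $(C,f)$ and every $j\ge0$ there is a
 $\jump j$--computable $q$ with
 \[\sup_\sigma|q(\sigma)-V(\sigma)|\le\frac1{2j+1}.\]
\item[(b)] There is an effective $(C,f)$, where $C$ is a single loop with a
 loop--free body, such that for every $j\ge0$ and every $\jump j$--computable
 $q$,
 \[\sup_\sigma|q(\sigma)-V(\sigma)|\ge\frac1{2j+1}.\]
\end{enumerate}
\end{theorem}

\begin{proof}[Proof of (a)]
For $j=0$ take $q=0$. Otherwise let $S$ consist of all vertices. This set is
regular, and $F$ is the one--step operator: it returns $f$ at terminal vertices,
and a maximum, minimum or average of at most two values elsewhere. It preserves
$[-1,1]^S$, in which we work from now on. By Lemma~\ref{lem:value},
$V=\up V=\dn V$.

For $k\ge1$ put $a_k^\pm(X)=(kX\pm1)/(k+1)$. These maps preserve $[-1,1]^S$ and
commute with $F$ at non--terminal vertices. Since $|f|\le1$, we get
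\[
 F\circ a_k^+\le a_k^+\circ F\qquad\text{and}\qquad a_k^-\circ F\le F\circ a_k^-.
\]
Apply an alternating sequence of $k$ operators $\up,\dn$ to the constants $-1$
and $1$. This yields functions $L\le V\le U$. We claim that
\begin{align}
 (k+1)\,U&\le kL+1&&\text{if the last operator is $\up$},\label{eq:last-up}\\
 kU&\le(k+1)L+1&&\text{if the last operator is $\dn$}.\label{eq:last-dn}
\end{align}
The two statements are dual, so we only derive the first. For $k=1$ it follows
from Lemma~\ref{lem:transfer}(a), because $1\wedge0=a_1^+(-1)$. Suppose that
\eqref{eq:last-dn} holds for $k$. We show
\[
 U\wedge0\le a_{k+1}^+(L\wedge0).
\]
Where $(k+1)L+1\ge0$, the right--hand side is non--negative. Elsewhere $L<0$ and
\[
 U\le\frac{(k+1)L+1}{k}\le\frac{(k+1)L+1}{k+2}.
\]
Lemma~\ref{lem:transfer}(a) now gives \eqref{eq:last-up} for $k+1$, which proves
the claim.

There are two alternating sequences of length $j$. Let $L^*$ be the maximum of
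their lower bounds and $U^*$ the minimum of their upper bounds. Then
$L^*\le V\le U^*$, and both \eqref{eq:last-up} and \eqref{eq:last-dn} hold for
$L^*,U^*$ and $k=j$. Adding them gives $(2j+1)(U^*-L^*)\le2$. So
$q=(L^*+U^*)/2$ has the required error.

Finally, $F$ is continuous under pointwise convergence. Hence the iterations that
define $\up Z$ and $\dn Z$ converge in $\omega$ steps, and each iterate is
uniformly computable from $Z$. Each operator thus costs one jump, and $q$ is
$\jump j$--computable.
\end{proof}

\begin{proof}[Proof of (b)]
We describe a program that either diverges or ends with an outcome in
$\{-1,0,1\}$. The outcome is stored in a variable that $f$ reads.

\emph{Evaluating sentences.} A sentence of arithmetic has \emph{level} $i$ if it
consists of $i$ alternating quantifiers followed by a bounded formula. On a
sentence $\varphi$ of level $i\ge1$, the procedure $\mathit{Eval}$ does the
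following.
\begin{itemize}
\item If $\varphi=\exists n\,\psi(n)$, the angel picks $n$ by incrementing a
 counter until it decides to stop. If $i=1$, the outcome is $1$ if $\psi(n)$ is
 true and $0$ otherwise. If $i\ge2$, the outcome is $1$ with probability $1/i$,
 and otherwise the procedure continues with $\psi(n)$.
\item If $\varphi=\forall n\,\psi(n)$, the demon picks $n$ in the same way. If
 $i=1$, the outcome is $0$ if $\psi(n)$ is true and $-1$ otherwise. If $i\ge2$,
 the outcome is $-1$ with probability $1/i$, and otherwise the procedure
 continues with $\psi(n)$.
\end{itemize}
Writing $[\varphi]\in\{0,1\}$ for the truth value, $\mathit{Eval}(\varphi)$ has the
value $[\varphi]/i$ in the existential case and $-[\neg\varphi]/i$ in the universal
case. This is clear for $i=1$. For existential $\varphi$ of level $i\ge2$, the
value after $n$ has been picked is, by induction,
\[
 \frac1i-\frac{i-1}{i}\cdot\frac{[\neg\psi(n)]}{i-1}=\frac{[\psi(n)]}{i}.
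\]
Never stopping yields $0$, so the angel obtains $[\varphi]/i$. The universal case
is dual.

\emph{Testing claims.} Put $\eta=1/(2j+1)$. For a universal sentence $\varphi$ of
level $j\ge1$, let $\mathit{Test}(\varphi)$ return $1$ with probability $\eta$ and
run $\mathit{Eval}(\varphi)$ otherwise. Since $(1-\eta)/j=2\eta$, its value is
$\eta$ if $\varphi$ is true and $-\eta$ if it is false. For $j=0$ we get the same
values by deciding the bounded sentence $\varphi$ and returning $\pm1$. Let
$\mathit{Test}^*$ be $\mathit{Test}$ with the players exchanged and the outcomes
negated.

\emph{Separating inseparable sets.} For $b\in\{0,1\}$, let $A_b$ be the set of all
$e$ such that the $e$-th machine with oracle $\jump j$ outputs $b$ on input $e$.
These sets are disjoint. By diagonalization, no $\jump j$--decidable set contains
$A_0$ and is disjoint from $A_1$. By Post's theorem,
$A_b=\{e:\exists n\,\varphi_b(e,n)\}$ for a universal formula $\varphi_b$ of level
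$j$, or a bounded formula if $j=0$.

Our program receives $j$, $e$ and codes of $\varphi_0,\varphi_1$ as input. For
$n=0,1,2,\dots$, first the angel may switch to $\mathit{Test}(\varphi_0(e,n))$, and
then the demon may switch to $\mathit{Test}^*(\varphi_1(e,n))$. With a program
counter, all of this is one effective loop with a loop--free body.

If $e\in A_0$, the angel can wait for a true instance of $\varphi_0$. All instances
of $\varphi_1$ are false, so every switch of the demon also has the value $\eta$.
Thus $V\ge\eta$. Dually, $V\le-\eta$ if $e\in A_1$. Suppose that a
$\jump j$--computable $q$ has error at most $\eta-\gamma$ for some rational
$\gamma>0$. Then $q\ge\gamma$ on the inputs with $e\in A_0$, and $q\le-\gamma$ on
those with $e\in A_1$. Computing $q$ up to $\gamma/2$ and taking the sign of the
result separates $A_0$ from $A_1$, a contradiction.
\end{proof}

\begin{corollary}[No Finite Nesting of Limits]
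For the loop of Theorem~\ref{thm:jumps}(b), the function $\WP[C](f)$ is not
$\jump j$--computable for any $j$. In particular, it is not obtained from
computable functions by finitely many nested limits, suprema and infima over
$\mathbb N$ or $\mathbb Q$.
\end{corollary}
\begin{proof}
The first claim is Theorem~\ref{thm:jumps}(b) with $q=V$. For a function $q$ built
as in the second claim, the relation $t<q(\sigma)$ with $t\in\mathbb Q$ is
arithmetical, by induction on the construction. If $q$ is real--valued, it is
therefore $\jump j$--computable for some $j$.
\end{proof}

For non--negative expectations of purely probabilistic programs, an assertion
language with supremum and infimum quantifiers can express all weakest
pre--expectations~\cite{relcomp}. The corollary shows that no language of this
kind can do so once mixed signs and both kinds of choice are present.

\section{Conclusion}\label{sec:concl}

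Alternating a least and a greatest fixed point extends the mixed--sign calculus
of Kaminski and Katoen to demonic and angelic choice, to signed rewards, and to
all states in which the expected outcome exists under every pair of strategies.
The value of a loop is the unique admissible fixed point of a monotonic operator,
and iteration from zero approaches it with the sharp error $\min(H^+,H^-)/n$. For
effective programs, the alternation extracts the best possible precision from
each Turing jump. As in~\cite{kk}, we assumed a countable state space; continuous
distributions raise measurability questions that we have not addressed.

\end{document}
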